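\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\hJ}{\widehat{\mathbf{J}}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\Ls}{\bm{L}^2_\sigma}
\newcommand{\Hs}{\bm{H}^1_\sigma}
\newcommand{\Cs}{\bm{C}^\infty_{0,\sigma}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
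\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\ul}{_{\mathrm{uloc}}}
\newcommand{\ep}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Galerkin Proof of the Existence of Global Weak Solutions\\ for Nonhomogeneous Incompressible Two-phase Flows\\ with a Soluble Surfactant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Navier--Stokes--Cahn--Hilliard system for two fluids of different densities and a soluble surfactant, with singular potentials and a mass source, in two or three dimensions. Ouyang, Grasselli and Wu proved that it has global weak solutions, both for non-degenerate and for degenerate mobilities. We give a short, self-contained proof of both theorems. In the non-degenerate case the approximate problem is a system of ordinary differential equations. A barrier keeps its solutions in the physical range, and the energy balance is exact because the scalar Galerkin space contains the products of the discrete velocities. The degenerate case follows by adding a small constant to the mobilities, with no change in the potentials. The proof also shows that the extra hypothesis previously imposed on the mass source to obtain uniform-in-time bounds in the non-degenerate case is unnecessary.
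\end{abstract}

\section{Introduction}

A surfactant gathers on the interface between two fluids and lowers its tension, and so it changes the way drops deform, merge and break up. Diffuse interface models describe this process with two scalar fields: an order parameter $\phi\in[-1,1]$ for the fluids and a concentration $\psi\in[0,1]$ for the surfactant \cite{EDAT,ZKY}. The model treated here extends the Abels--Garcke--Gr\"un (AGG) system \cite{AGG} for fluids of densities $\rho_1,\rho_2>0$. In a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, it reads
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t(\rho(\phi)\uu)+\dv\big(\uu\otimes(\rho(\phi)\uu-\gamma m_\phi(\phi)\nabla\mu_\phi)\big)-\dv(\nu(\phi)D\uu)+\nabla\pi\\
&\qquad=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \dv\uu=0,\\
&\partial_t\phi+\uu\cdot\nabla\phi+\sigma_1(\phi)(\ol\phi-c)=\dv(m_\phi(\phi)\nabla\mu_\phi),\\
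&\mu_\phi=-\Delta\phi+\sigma_2\NN(\phi-\ol\phi)+F_\phi'(\phi)+\partial_\phi G(\phi,\psi),\\
&\partial_t\psi+\uu\cdot\nabla\psi=\dv(m_\psi(\psi)\nabla\mu_\psi),\\
&\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi),
\end{aligned}
\right.
\end{equation}
and it is supplemented with
\begin{equation}\label{bc}
\begin{aligned}
&\uu=\mathbf 0,\quad \partial_\nn\phi=\partial_\nn\psi=m_\phi(\phi)\partial_\nn\mu_\phi=m_\psi(\psi)\partial_\nn\mu_\psi=0&&\text{on }\partial\Omega\times(0,\infty),\\
&(\uu,\phi,\psi)|_{t=0}=(\uu_0,\phi_0,\psi_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $\uu$ is the velocity, $D\uu$ its symmetric gradient, $\pi$ the pressure and $\gamma=(\rho_1-\rho_2)/2$. The density $\rho$ is affine, $\ol\phi$ is the mean of $\phi$, and $\NN$ inverts the Neumann operator $-\Delta$. The potentials $F_\phi,F_\psi$ are singular, for instance logarithmic, and $G$ couples the two fields.

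Global weak solutions of \eqref{sys}--\eqref{bc} were constructed by Ouyang, Grasselli and Wu \cite{OGW}. For non-degenerate mobilities they extend the method of Abels, Depner and Garcke \cite{ADG1}. Time is discretized implicitly, each step is solved by the Leray--Schauder principle, and the potentials are handled by the subdifferential theory of \cite{AW}. For degenerate mobilities they extend \cite{ADG2}, and approximate the potentials together with the mobilities. Time discretization is also the basis of recent existence proofs for related systems \cite{GOPW,St}.

A direct Galerkin method meets two obstacles. Its order parameter may leave $[-1,1]$, and then the density may become negative. Also, the kinetic energy balance requires testing the equation for $\phi$ with $|\uu|^2$, which is usually not an admissible test function. One known remedy is to extend the density nonlinearly and to add higher-order corrections to the momentum equation \cite{Fr,GGW}. Another, used for strong solutions, is to discretize only the velocity and to couple it to a viscous Cahn--Hilliard system through a fixed point argument \cite{Gi,GOW}.

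The aim of this paper is to prove both theorems of \cite{OGW} by an elementary argument, in which each theorem takes a single passage to the limit. There are four ingredients.

\begin{enumerate}
\item \emph{A barrier.} We add a small multiple of $\int_\Omega(1-\phi^2)^{-d}\dd x$ to the energy, and a similar term for $\psi$. In a finite-dimensional space of smooth functions, a bound on this integral keeps $\phi$ away from $\pm1$. The density is therefore positive without being modified. Singular integrals are used in a similar way to prove positivity for thin films \cite{BF}.

\item \emph{Products of velocities.} We put all products of discrete velocities into the scalar Galerkin space, which makes the energy identity exact. The role of the test function $|\uu|^2$ is well known in finite element methods for variable-density flows \cite{GG,LN}.

\item \emph{One convexity inequality.} Inequality \eqref{VI} below bounds the means of the chemical potentials, in the spirit of \cite{BE}. By a Minty-type argument, it also identifies their limits and gives the convergence of the energy.

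\item \emph{Unchanged potentials.} We replace a degenerate mobility $m$ by $m+\ep$ and use the entropy estimate of Elliott and Garcke \cite{EG}. Conti, Giorgini and Ricchi \cite{CGR} already keep the logarithmic potential fixed under this regularization, for a Cahn--Hilliard equation with $m(s)=1-s^2$, singular diffusion and no flow. Both \cite{CGR} and \cite{OGW} need an $\ep$-dependent estimate of the singular term. We avoid it by discarding the small flux $\ep\nabla\mu$ \emph{before} integrating by parts.
\end{enumerate}

Both limits rest on one compactness lemma, a variant of the argument of Lions for nonhomogeneous fluids \cite{Li}. We use no fixed point theorem, no time discretization and no theory of maximal monotone operators. Apart from textbook facts, everything is proved below.

\medskip
\noindent\textit{Plan of this paper.} Section \ref{sec:main} contains the notation, the assumptions and the two theorems. They are proved in Sections \ref{sec:nd} and \ref{sec:deg}. The Appendix proves two standard facts about singular potentials.

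\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We set $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_\nn v=0\}$, $Q=\Omega\times(0,\infty)$ and $Q_T=\Omega\times(0,T)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the integral of a product over $\Omega$ and the $L^2(\Omega)$ norm; a subscript indicates another domain. For $v\in H$ with $\ol v=0$, $\NN v\in W$ is the zero-mean solution of $-\Delta\NN v=v$. The space $\Cs$ consists of the smooth solenoidal fields with compact support in $\Omega$, and $\Ls$, $\Hs$ are its closures in $L^2$ and $H^1$. Our convention is $(\mathbf a\otimes\mathbf b):\nabla\bth=\mathbf a\cdot(\mathbf b\cdot\nabla)\bth$. We write $C_w$ for weakly continuous functions of time, and $BC_w$ for the bounded ones. The space $L^2\ul([0,\infty);X)$ is defined by $\sup_{t\ge0}\int_t^{t+1}\|v\|_X^2\dd\tau<\infty$.

We use the Poincar\'e inequalities and the relations
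\begin{equation}\label{lady}
\|\nabla\uu\|^2=2\|D\uu\|^2,\qquad \|\uu\|_{L^4(\Omega)}^2\le C\|\uu\|^{1/2}\|\nabla\uu\|^{3/2},\qquad \uu\in\Hs .
\end{equation}
We also use that a weak solution $v\in V$ of the homogeneous Neumann problem with $\Delta v\in H$ lies in $W$, with $\|v\|_{H^2(\Omega)}\le C(\|v\|+\|\Delta v\|)$. A sequence \emph{converges boundedly} if it is uniformly bounded and converges almost everywhere. Multiplication by such a sequence preserves both weak and strong convergence in $L^2$.

To treat the two fields at once, we write $z=(z_1,z_2)=(\phi,\psi)$ and replace the subscripts $\phi,\psi$ by $i=1,2$. We put
\[
I_1=(-1,1),\quad I_2=(0,1),\qquad q_1=0,\quad q_2=\tfrac12,\qquad \kappa_1=1,\quad\kappa_2=\beta,
\]
and $\KK_i=\{v\in V: v\in\ol{I_i}\text{ a.e.}\}$, $\KK=\KK_1\times\KK_2$. The energy is
\[
E(\uu,z)=\frac12\int_\Omega\rho(\phi)|\uu|^2\dd x+\Phi(z)+\Gamma(z),\qquad \Phi(z)=\Phi_1(z_1)+\Phi_2(z_2),
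\]
where
\[
\Phi_i(v)=\int_\Omega\Big(\frac{\kappa_i}2|\nabla v|^2+F_i(v)\Big)\dd x,\qquad
\Gamma(z)=\int_\Omega G(z)\dd x+\frac{\sigma_2}2\|\nabla\NN(\phi-\ol\phi)\|^2 .
\]
The $L^2$ gradient $(g_1,g_2)$ of $\Gamma$ and the mass sources are
\[
g_1(z)=\partial_\phi G(z)+\sigma_2\NN(\phi-\ol\phi),\quad g_2(z)=\partial_\psi G(z),\qquad
S_1(z)=\sigma_1(\phi)(\ol\phi-c),\quad S_2=0 .
\]

\subsection{Basic assumptions}

Throughout, $\partial\Omega$ is of class $C^2$, $\beta>0$, $\sigma_2\ge0$ and $c\in(-1,1)$. We assume the following for $i=1,2$.
\begin{itemize}
\item[(\textbf{H0})] $\rho(s)=\gamma s+(\rho_1+\rho_2)/2$. Hence $\rho\ge\rho_*:=\min\{\rho_1,\rho_2\}>0$ on $[-1,1]$.
\item[(\textbf{H1})] $F_i\in C(\ol{I_i})\cap C^2(I_i)$, $F_i''\ge\theta_0>0$, $F_i(q_i)=F_i'(q_i)=0$, and $|F_i'|\to\infty$ at both endpoints of $I_i$. Moreover, $G\in C^2(\R^2)$.
\item[(\textbf{H2})] $\nu\in C([-1,1])$ is positive and $\sigma_1\in C([-1,1])$ is nonnegative.
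\end{itemize}
The mobilities satisfy one of the next two conditions.
\begin{itemize}
\item[(\textbf{H3})] (Non-degenerate case.) $m_i\in C(\ol{I_i})$ is positive.
\item[(\textbf{H3}$*$)] (Degenerate case.) $m_i\in C^1(\ol{I_i})$ is positive in $I_i$ and vanishes at the endpoints, and $m_iF_i''$ extends continuously to $\ol{I_i}$. Define the entropy $\Lambda_i$ by $\Lambda_i''=1/m_i$ and $\Lambda_i(q_i)=\Lambda_i'(q_i)=0$, with its finite or infinite limits as values at the endpoints. For some $\alpha>0$,
\begin{equation}\label{alpha}
m_iF_i''\le\alpha\ \text{ in }I_i,\qquad \sigma_1|\Lambda_1'|\le\alpha\ \text{ in }I_1 .
\end{equation}
\end{itemize}

These conditions are implied by those of \cite{OGW}. They give $F_i\ge0$, and they make $\Phi_i$ continuous on $\KK_i$ for the norm of $V$. The maps $\Gamma:\KK\to\R$ and $g_i:\KK\to H$ are bounded, and continuous for the norm of $H\times H$. Finally, $|S_1|\le C$.

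\subsection{Statement of results}

We call the data \emph{admissible} if $\uu_0\in\Ls$, $z_0=(\phi_0,\psi_0)\in\KK$, $\ol{\phi_0}\in I_1$ and $\ol{\psi_0}\in I_2$. Solutions are sought in the class
\begin{equation}\label{class}
\begin{gathered}
\uu\in C_w([0,\infty);\Ls)\cap L^2\loc([0,\infty);\Hs),\qquad z_i\in C_w([0,\infty);V)\cap L^2\loc([0,\infty);W),\\
z(t)\in\KK\ \text{ for }t\ge0,\qquad (\uu,z)(0)=(\uu_0,z_0).
\end{gathered}
\end{equation}
Given fluxes $\JJ_1,\JJ_2$ and a force $\ff$, the balance laws are
\begin{align}
\ddt(\rho(\phi)\uu,\bth)&=\big(\uu\otimes(\rho(\phi)\uu-\gamma\JJ_1),\nabla\bth\big)-(\nu(\phi)D\uu,D\bth)+(\ff,\bth),\label{A}\\
\ddt(z_i,\zeta)&=(z_i\uu-\JJ_i,\nabla\zeta)-(S_i(z),\zeta),\qquad i=1,2,\label{B}
\end{align}
in the sense of distributions on $(0,\infty)$. The choice $\zeta=1$ gives
\begin{equation}\label{mass}
\ol\phi(t)-c=(\ol\phi(0)-c)\exp\Big(-\int_0^t\ol{\sigma_1(\phi)}\dd\tau\Big),\qquad \ol\psi(t)=\ol\psi(0).
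\end{equation}

\begin{definition}\label{def1}
Under (\textbf{H3}), a \emph{global weak solution} is a triple $(\uu,z,\mu)$ that satisfies \eqref{class} and the following conditions.
\begin{itemize}
\item[(a)] $z_i\in I_i$ a.e.\ in $Q$, $\mu_i\in L^2\loc([0,\infty);V)$, $F_i'(z_i)\in L^2\loc([0,\infty);H)$, and
\begin{equation}\label{mu}
\mu_i=-\kappa_i\Delta z_i+F_i'(z_i)+g_i(z)\quad\text{a.e.\ in }Q.
\end{equation}
\item[(b)] Equations \eqref{A}, \eqref{B} hold for all $\bth\in\Cs$ and $\zeta\in C^1(\ol\Omega)$, with $\JJ_i=m_i(z_i)\nabla\mu_i$ and $\ff=\sum_i\mu_i\nabla z_i$.
\item[(c)] For almost all $s\ge0$, including $s=0$, and all $t\ge s$,
\begin{equation}\label{EI}
E(\uu(t),z(t))+\int_s^t(\DD+\RR)\dd\tau\le E(\uu(s),z(s)),
\end{equation}
where
\[
\DD=\int_\Omega\Big(\nu(\phi)|D\uu|^2+\sum_im_i(z_i)|\nabla\mu_i|^2\Big)\dd x,\qquad
\RR=\Big(S_1(z),\mu_1-\frac\gamma2|\uu|^2\Big).
\]
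\end{itemize}
\end{definition}

By \eqref{mass}, such a solution has $\ol\phi(t)\in I_1$ and $\ol\psi(t)=\ol{\psi_0}$ for all $t$.

\begin{theorem}\label{thm1}
Assume $(\mathbf{H0})$--$(\mathbf{H3})$. For all admissible data, problem \eqref{sys}--\eqref{bc} has a global weak solution in the sense of Definition \ref{def1} such that
\begin{equation}\label{global}
\begin{gathered}
\uu\in BC_w([0,\infty);\Ls)\cap L^2(0,\infty;\Hs),\qquad z_i\in BC_w([0,\infty);V)\cap L^2\ul([0,\infty);W),\\
\mu_i\in L^2\ul([0,\infty);V),\qquad\nabla\mu_i\in L^2(Q)^d,\qquad F_i'(z_i)\in L^2\ul([0,\infty);H).
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{OGW} the mobilities are Lipschitz, and \eqref{global} is obtained under the further hypothesis that $\|\sigma_1(\phi)\|_{L^\infty(\Omega)}(\ol\phi-c)$ is integrable on $(0,\infty)$ and tends to zero. Theorem \ref{thm1} needs neither condition.
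\end{remark}

\begin{definition}\label{def2}
Under (\textbf{H3}$*$), a \emph{global weak solution} is a tuple $(\uu,z,\JJ_1,\JJ_2)$ that satisfies \eqref{class}, with $\JJ_i\in L^2(Q_T)^d$ for all $T>0$, and the following conditions.
\begin{itemize}
\item[(a)] Equations \eqref{A}, \eqref{B} hold for all $\bth\in\Cs$ and $\zeta\in C^1(\ol\Omega)$, with
\begin{equation}\label{force}
\ff=-\sum_i\kappa_i\Delta z_i\nabla z_i+\sigma_2\NN(\phi-\ol\phi)\nabla\phi .
\end{equation}
\item[(b)] For all $T>0$ and $\bet\in L^2(0,T;V^d)\cap L^\infty(Q_T)^d$ with $\bet\cdot\nn=0$ on $\partial\Omega\times(0,T)$,
\begin{equation}\label{flux}
(\JJ_i,\bet)_{Q_T}=\kappa_i\big(\Delta z_i,\dv(m_i(z_i)\bet)\big)_{Q_T}+\big((m_iF_i'')(z_i)\nabla z_i+m_i(z_i)\nabla g_i(z),\bet\big)_{Q_T}.
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm2}
Assume $(\mathbf{H0})$--$(\mathbf{H2})$ and $(\mathbf{H3}*)$. For all admissible data with $\Lambda_i(z_{0,i})\in L^1(\Omega)$, problem \eqref{sys}--\eqref{bc} has a global weak solution in the sense of Definition \ref{def2}. Its fluxes have the form $\JJ_i=\sqrt{m_i(z_i)}\,\hJ_i$, with $\hJ_i\in L^2(Q_T)^d$ for all $T>0$. If $\sigma_1=0$ or $\ol{\phi_0}=c$, this solution satisfies
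\begin{equation}\label{EI2}
E(\uu(t),z(t))+\int_s^t\!\!\int_\Omega\Big(\nu(\phi)|D\uu|^2+\sum_i|\hJ_i|^2\Big)\dd x\dd\tau\le E(\uu(s),z(s))
\end{equation}
for almost all $s\ge0$, including $s=0$, and all $t\ge s$. In that case $\uu\in BC_w([0,\infty);\Ls)\cap L^2(0,\infty;\Hs)$, $z_i\in BC_w([0,\infty);V)$ and $\JJ_i\in L^2(Q)^d$.
\end{theorem}

\begin{remark}
The balance laws are written in \cite{OGW} with test functions that depend on time. That form follows from \eqref{A}, \eqref{B}. Indeed, the piecewise affine interpolants in time of such a test function are finite sums of products $\chi(t)\bth(x)$ or $\chi(t)\zeta(x)$, and they converge to it in $W^{1,\infty}(0,\infty;C^1(\ol\Omega))$. Also, $(z_i\uu,\nabla\zeta)=-(\uu\cdot\nabla z_i,\zeta)$.
\end{remark}

\section{Proof of Theorem \ref{thm1}: the Case of Non-degenerate Mobilities}\label{sec:nd}

\subsection{The Galerkin scheme}

Fix a sequence $(\ww_j)$ in $\Cs$ that is dense in $\Cs$ for the $C^1(\ol\Omega)$ norm. Define
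\begin{gather*}
U_n=\operatorname{span}\{\ww_1,\dots,\ww_n\},\\
V_n=\{\text{polynomials of degree at most }n\}+\operatorname{span}\{\ww_j\cdot\ww_k:j,k\le n\}.
\end{gather*}
Thus $1\in V_n$, and $|\uu|^2\in V_n$ whenever $\uu\in U_n$. The union of the $V_n$ is dense in $C^1(\ol\Omega)$. On the open convex sets $\OO_{i,n}=\{v\in V_n:v(\ol\Omega)\subset I_i\}$ we consider the barriers
\[
B_i(v)=\int_\Omega b_i(v)\dd x,\qquad b_1(s)=(1-s^2)^{-d},\quad b_2(s)=(s(1-s))^{-d}.
\]
Each $b_i$ is positive and convex on $I_i$. We set $b_i=+\infty$ at the endpoints.

\begin{lemma}\label{lem:barrier}
{\rm(i)} The set $\bigcup_n\OO_{i,n}$ is dense in $\KK_i$ for the norm of $V$.

{\rm(ii)} For all $n$ and $M$, the set $\{v\in\OO_{i,n}:B_i(v)\le M\}$ is compact.
\end{lemma}

\begin{proof}
(i) Extend $v\in\KK_i$ to $H^1(\R^d)$, truncate its values to $\ol{I_i}$, mollify, and contract the values slightly towards $q_i$. This approximates $v$ by smooth functions with values in a compact subset of $I_i$. Now approximate these in $C^1(\ol\Omega)$ by polynomials.

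(ii) The set is bounded in the finite-dimensional space $V_n$. If $v$ is in its closure, then $\int_\Omega b_i(v)\dd x\le M$ by Fatou's lemma. Suppose that $v(x_0)$ is an endpoint of $I_i$ for some $x_0\in\ol\Omega$. As $v$ is Lipschitz, $b_i(v(x))\ge C^{-1}|x-x_0|^{-d}$. This function is not integrable, because $\Omega$ contains an open cone with vertex $x_0$. Hence $v\in\OO_{i,n}$.
\end{proof}

Choose $\uu_0^n\in U_n$ and $z^n_{0,i}\in\OO_{i,n}$ with $\uu^n_0\to\uu_0$ in $\Ls$ and $z^n_{0,i}\to z_{0,i}$ in $V$. Then choose $\delta_n\in(0,1/n]$ so small that $\delta_nB_i(z^n_{0,i})\le1/n$ for $i=1,2$. Set
\[
\Phi_i^n=\Phi_i+\delta_nB_i,\qquad E_n(\uu,z)=E(\uu,z)+\delta_n\big(B_1(z_1)+B_2(z_2)\big),
\]
so that $E_n(\uu_0^n,z_0^n)\to E(\uu_0,z_0)$.

\medskip
\noindent\textbf{Problem $(P_n)$.} Find $C^1$ functions $\uu(t)\in U_n$ and $z_i(t)\in\OO_{i,n}$ with initial values $\uu_0^n$ and $z^n_{0,i}$, and functions $\mu_i(t)\in V_n$, with the following properties. Equations \eqref{A}, \eqref{B} hold for all $\bth\in U_n$ and $\zeta\in V_n$, with
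\[
\JJ_i=m_i(z_i)\nabla\mu_i,\qquad \ff=-\sum_iz_i\nabla\mu_i,
\]
and
\begin{equation}\label{C}
(\mu_i-g_i(z),\zeta)=\kappa_i(\nabla z_i,\nabla\zeta)+\big(F_i'(z_i)+\delta_nb_i'(z_i),\zeta\big),\qquad\forall\,\zeta\in V_n .
\end{equation}

The right-hand side of \eqref{C} is the derivative of the convex function $\Phi^n_i$ at $z_i$ in the direction $\zeta$. Therefore
\begin{equation}\label{VI}
\Phi_i^n(z_i)\le\Phi_i^n(v)+(\mu_i-g_i(z),z_i-v),\qquad\forall\,v\in\OO_{i,n}.
\end{equation}

\begin{lemma}\label{lem:gal}
Problem $(P_n)$ has a solution on $[0,\infty)$. With $C$ independent of $n$ and $t$, it satisfies
\begin{gather}
\ddt E_n(\uu,z)+\DD+\RR=0,\label{EE}\\
\|\mu_i\|_V\le C(1+\|\nabla\mu_i\|),\label{mean}\\
\sup_{t\ge0}\Big(\|\uu\|+\sum_i\|z_i\|_V\Big)+\int_0^\infty\Big(\|\nabla\uu\|^2+\sum_i\|\nabla\mu_i\|^2\Big)\dd t\le C.\label{bound}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: local existence.} Equation \eqref{C} gives $\mu$ as a continuous function of $z$. Then \eqref{B} gives $\partial_tz$ as a continuous function of $(\uu,z)$. Since $\rho(\phi)\ge\rho_*$, equation \eqref{A} does the same for $\partial_t\uu$. So $(P_n)$ is an ordinary differential equation with a continuous vector field on the open set $U_n\times\OO_{1,n}\times\OO_{2,n}$. Peano's theorem gives a maximal solution. We work on its interval of existence.

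\emph{Step 2: energy identity.} Take $\bth=\uu$ in \eqref{A}. Take $\zeta=\gamma|\uu|^2/2\in V_n$ in \eqref{B} with $i=1$, and use $(\uu,\nabla|\uu|^2)=0$. We obtain
\begin{align*}
(\partial_t(\rho\uu),\uu)&=\tfrac12(\rho\uu-\gamma\JJ_1,\nabla|\uu|^2)-(\nu D\uu,D\uu)-\textstyle\sum_i(z_i\nabla\mu_i,\uu),\\
\tfrac12(\partial_t\rho,|\uu|^2)&=\tfrac12(\rho\uu-\gamma\JJ_1,\nabla|\uu|^2)-\tfrac\gamma2(S_1,|\uu|^2).
\end{align*}
The first left-hand side minus the second is $\frac12\ddt\int_\Omega\rho|\uu|^2\dd x$. Next, $\zeta=\partial_tz_i$ in \eqref{C} and $\zeta=\mu_i$ in \eqref{B} give
\[
\ddt\Big(\sum_i\Phi^n_i(z_i)+\Gamma(z)\Big)=\sum_i(\mu_i,\partial_tz_i)=\sum_i\big(z_i\uu-m_i(z_i)\nabla\mu_i,\nabla\mu_i\big)-(S_1,\mu_1).
\]
Together these identities yield \eqref{EE}.

\emph{Step 3: the mean of $\mu_i$.} By \eqref{mass}, $\ol\psi$ is constant and $\ol\phi$ moves monotonically from $\ol{\phi_0^n}$ towards $c$. Hence $\operatorname{dist}(\ol{z_i},\partial I_i)\ge2\lambda$ for some $\lambda>0$ independent of $n$ and $t$. Insert the constants $v=\ol{z_i}\pm\lambda$ in \eqref{VI}. Since $\Phi_i^n(z_i)\ge0$ and $\Phi^n_i(v)+\|g_i(z)\|\le C$, we get
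\[
\pm\lambda|\Omega|\,\ol{\mu_i}\le C+(\mu_i-\ol{\mu_i},z_i-\ol{z_i})\le C(1+\|\nabla\mu_i\|).
\]
This proves \eqref{mean}.

\emph{Step 4: the mass source.} Let $a(t)=\|S_1\|_{L^1(\Omega)}$. At each time $S_1$ has one sign in $\Omega$, so $a=|\Omega|\,|\ddt\ol\phi|$. Since $\ol\phi$ is monotone with values in $[-1,1]$,
\begin{equation}\label{aint}
\int_0^ta\dd\tau\le2|\Omega| .
\end{equation}
The bound $|S_1|\le C$ gives $a\le C$ and $\|S_1\|^2\le Ca$. By \eqref{mean}, \eqref{lady} and Young's inequality,
\begin{align*}
|\RR|&\le a|\ol{\mu_1}|+\|S_1\|\,\|\mu_1-\ol{\mu_1}\|+C\|S_1\|\,\|\uu\|^2_{L^4(\Omega)}\\
&\le Ca+Ca^{1/2}\|\nabla\mu_1\|+Ca^{1/2}\|\uu\|^{1/2}\|\nabla\uu\|^{3/2}
\ \le\ \tfrac12\DD+Ca(1+\|\uu\|^2).
\end{align*}

\emph{Step 5: conclusion.} Let $Y=E_n(\uu,z)+1+\sup_\KK|\Gamma|$. Then
\[
Y\ge1+\frac{\rho_*}2\|\uu\|^2+\sum_i\Big(\frac{\kappa_i}2\|\nabla z_i\|^2+\delta_nB_i(z_i)\Big),\qquad Y'+\frac12\DD\le CaY.
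\]
Gronwall's lemma and \eqref{aint} bound $Y(t)+\int_0^t\DD\dd\tau$ uniformly in $n$ and $t$. By Lemma \ref{lem:barrier}(ii), the solution stays in a compact subset of $U_n\times\OO_{1,n}\times\OO_{2,n}$. It is therefore global, and \eqref{bound} holds.
\end{proof}

\subsection{A compactness lemma}

The next lemma does not involve the mobilities, and it is used in both existence proofs.

\begin{lemma}\label{lem:comp}
Let $\uu^n\in C_w([0,\infty);\Ls)$ and $z_i^n\in C_w([0,\infty);V)$, with $z^n(t)\in\KK$ for all $t$. Suppose that they satisfy \eqref{A}, \eqref{B} for all $\bth\in U_n$ and $\zeta\in V_n$, with fluxes $\JJ_i^n$ and force $\ff^n$. Suppose also that, for every $T>0$,
\[
\sup_{[0,T]}\Big(\|\uu^n\|+\sum_i\|z_i^n\|_V\Big)+\int_0^T\Big(\|\nabla\uu^n\|^2+\sum_i\|\JJ_i^n\|^2+\|\ff^n\|^2_{L^1(\Omega)}\Big)\dd t\le C_T .
\]
Then there are $\uu$, $z$, $\JJ_i$ and a subsequence with the following properties, for every $T>0$.
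\begin{itemize}
\item[\rm(i)] For every $t\ge0$, $(\uu^n(t),z^n(t))\wto(\uu(t),z(t))$ in $\Ls\times V\times V$ and $z(t)\in\KK$. The limit is weakly continuous in time, and
\[
\Phi(z(t))\le\liminf_n\Phi(z^n(t)),\qquad E(\uu(t),z(t))\le\liminf_nE(\uu^n(t),z^n(t)).
\]
\item[\rm(ii)] $z_i^n\to z_i$ in $C([0,T];H)$ and a.e.\ in $Q$. Also, $\uu^n\to\uu$ in $L^2(Q_T)^d$, and $\uu^n(t)\to\uu(t)$ in $\Ls$ for a.e.\ $t$. Finally, $\uu^n\wto\uu$ in $L^2(0,T;\Hs)$ and $\JJ^n_i\wto\JJ_i$ in $L^2(Q_T)^d$.
\item[\rm(iii)] If $\ff^n\wto\ff$ in $L^1(Q_T)^d$ for every $T$, then the limit satisfies \eqref{A}, \eqref{B} for all $\bth\in\Cs$ and $\zeta\in C^1(\ol\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\bth\in U_k$ and $\zeta\in V_k$. For $n\ge k$, the right-hand sides of \eqref{A}, \eqref{B} are bounded in $L^2(0,T)$. So the continuous functions $(\rho(\phi^n)\uu^n,\bth)$ and $(z^n_i,\zeta)$ of $t$ are bounded in $H^1(0,T)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence they converge locally uniformly to continuous functions $\ell_{\bth}$ and $\ell_{i,\zeta}$, for all $\bth\in\bigcup_kU_k$ and $\zeta\in\bigcup_kV_k$.

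Let $t_n\to t$, and let $(\vv,y)$ be a weak cluster point in $\Ls\times V\times V$ of the bounded sequence $(\uu^n(t_n),z^n(t_n))$. Since $V$ is compactly embedded in $H$, we have $y\in\KK$ and
\begin{equation}\label{ident}
(y_i,\zeta)=\ell_{i,\zeta}(t),\qquad(\rho(y_1)\vv,\bth)=\ell_{\bth}(t)\qquad\text{for all such }\zeta,\bth.
\end{equation}
The first relations determine $y$. The second then determine $\vv\in\Ls$, because $\rho(y_1)\ge\rho_*$. Denote this unique solution of \eqref{ident} by $(\uu(t),z(t))$. We have shown that
\[
(\uu^n(t_n),z^n(t_n))\wto(\uu(t),z(t)).
\]
The same reasoning applies to the bounded sequence $(\uu(t_n),z(t_n))$, so $(\uu,z)$ is weakly continuous. The inequalities in (i) follow from the weak lower semicontinuity of norms. Indeed, $\sqrt{\rho(\phi^n(t))}\,\uu^n(t)$ and $\nabla z^n(t)$ converge weakly in $L^2$, and the other terms of the energy converge.

The difference $(\uu^n-\uu,z^n-z)(t_n)$ tends weakly to zero. By compact embedding, it tends to zero strongly in $(\Hs)^*\times H\times H$. As this holds for every convergent sequence $(t_n)$, the convergence is uniform on $[0,T]$. The inequality
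\[
\|\uu^n-\uu\|^2\le\|\uu^n-\uu\|_{(\Hs)^*}\|\uu^n-\uu\|_{\Hs}
\]
now gives $\uu^n\to\uu$ in $L^2(Q_T)^d$. The rest of (ii) holds along a further subsequence.

By (ii), $S_1(z^n)$ and all continuous functions of $z^n$ converge boundedly. Up to such factors, each term of \eqref{A}, \eqref{B} is either linear, or the product of a strongly and a weakly convergent sequence in $L^2(Q_T)$. We may thus pass to the limit for $\bth\in\bigcup_kU_k$ and $\zeta\in\bigcup_kV_k$. Density in the $C^1(\ol\Omega)$ norm gives (iii).
\end{proof}

\subsection{Existence of a global weak solution}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(\uu^n,z^n,\mu^n)$ be given by Lemma \ref{lem:gal}. By \eqref{bound}, Lemma \ref{lem:comp} applies. By \eqref{mean}, we may also assume that $\mu_i^n\wto\mu_i$ in $L^2(0,T;V)$ for every $T$. Then $\JJ_i=m_i(z_i)\nabla\mu_i$, and $\ff^n\wto-\sum_iz_i\nabla\mu_i$ in $L^2(Q_T)^d$. Since $-(z_i\nabla\mu_i,\bth)=(\mu_i\nabla z_i,\bth)$ for $\bth\in\Cs$, part (b) of Definition \ref{def1} holds. The initial conditions follow from Lemma \ref{lem:comp}(i).

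\emph{The chemical potentials.} Put
\[
h_i=\mu_i-g_i(z),\qquad e(t)=\liminf_n\sum_i\Phi^n_i(z_i^n(t)).
\]
Fix $k$ and $v\in\OO_{1,k}\times\OO_{2,k}$. For $n\ge k$, sum \eqref{VI} over $i$ and integrate over a bounded time interval $(s,t)$. As $n\to\infty$, we have $\delta_nB_i(v_i)\to0$. Moreover, $\mu_i^n-g_i(z^n)\wto h_i$ and $z_i^n\to z_i$ in $L^2(Q_T)$. Fatou's lemma gives
\[
\int_s^te\dd\tau\le\int_s^t\Big(\Phi(v)+\sum_i(h_i,z_i-v_i)\Big)\dd\tau .
\]
The interval is arbitrary. Together with Lemma \ref{lem:comp}(i), this shows that, for a.e.\ $t$,
\begin{equation}\label{sandwich}
\Phi(z(t))\le e(t)\le\Phi(v)+\sum_i(h_i(t),z_i(t)-v_i).
\end{equation}
By Lemma \ref{lem:barrier}(i), we can let $v$ range over a countable dense subset of $\KK$. By continuity, \eqref{sandwich} then holds for all $v\in\KK$ and all $t$ outside a single null set.

It follows that $z_i(t)$ minimizes $\Phi_i-(h_i(t),\cdot)$ on $\KK_i$. By Lemma \ref{lem:ell}, $z_i(t)\in W$, $z_i(t)\in I_i$ a.e., equation \eqref{mu} holds, and
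\[
\|z_i\|_{H^2(\Omega)}+\|F_i'(z_i)\|\le C(1+\|\mu_i\|)\quad\text{for a.e.\ }t.
\]
Estimates \eqref{mean} and \eqref{bound} bound $\mu^n_i$ in $L^2\ul([0,\infty);V)$. This bound and \eqref{bound} pass to the limit by lower semicontinuity. We have thus proved \eqref{class}, \eqref{global} and part (a) of Definition \ref{def1}.

\emph{The energy inequality.} The choice $v=z(t)$ in \eqref{sandwich} gives $e(t)=\Phi(z(t))$ for a.e.\ $t$. By Lemma \ref{lem:comp}(ii), the kinetic energy and $\Gamma$ converge for a.e.\ $t$. Hence
\begin{equation}\label{Econv}
\liminf_nE_n(\uu^n(s),z^n(s))=E(\uu(s),z(s))
\end{equation}
for a.e.\ $s$. By the choice of the initial data, this also holds for $s=0$.

Fix such an $s$ and any $t\ge s$, integrate \eqref{EE} over $(s,t)$, and take the lower limit. The energy at time $t$ is lower semicontinuous by Lemma \ref{lem:comp}(i) and $E_n\ge E$. So is $\int_s^t\DD\dd\tau$, because $\sqrt{\nu(\phi^n)}D\uu^n$ and $\sqrt{m_i(z_i^n)}\nabla\mu_i^n$ converge weakly in $L^2(Q_t)$ to $\sqrt{\nu(\phi)}D\uu$ and $\sqrt{m_i(z_i)}\nabla\mu_i$. The term $\int_s^t\RR\dd\tau$ converges, because $S_1(z^n)$ converges boundedly, $\mu_1^n$ weakly in $L^2(Q_t)$, and $|\uu^n|^2$ strongly in $L^1(Q_t)$. With \eqref{Econv}, we obtain \eqref{EI}.
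\end{proof}

\section{Proof of Theorem \ref{thm2}: the Case of Degenerate Mobilities}\label{sec:deg}

\subsection{The approximate problem}

For $\ep=1/n$, the mobilities $m_i+\ep$ satisfy (\textbf{H3}). Let $(\uu^\ep,z^\ep,\mu^\ep)$ be the solution given by Theorem \ref{thm1} for these mobilities, with the same potentials and the same data. Set
\[
\hJ_i^\ep=\sqrt{m_i(z_i^\ep)+\ep}\;\nabla\mu_i^\ep,\qquad \JJ_i^\ep=\sqrt{m_i(z_i^\ep)+\ep}\;\hJ_i^\ep .
\]

\begin{lemma}\label{lem:ent}
For every $T>0$ there is $C_T$, independent of $\ep$, such that
\[
\sup_{[0,T]}\Big(\|\uu^\ep\|+\sum_i\|z_i^\ep\|_V\Big)+\int_0^T\Big(\|\nabla\uu^\ep\|^2+\sum_i\|\hJ_i^\ep\|^2+\sum_i\|z_i^\ep\|_{H^2(\Omega)}^2\Big)\dd t\le C_T .
\]
\end{lemma}

\begin{proof}
We omit the superscript $\ep$ on the solution. Define $\Lambda_i^\ep\in C^2(\ol{I_i})$ by
\[
(\Lambda_i^\ep)''=\frac1{m_i+\ep},\qquad\Lambda^\ep_i(q_i)=(\Lambda_i^\ep)'(q_i)=0.
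\]
By \eqref{alpha}, $(\Lambda_i^\ep)''\le\Lambda_i''$ and $F_i''\le\alpha\Lambda_i''$. Integration from $q_i$ and a second use of \eqref{alpha} give
\begin{equation}\label{compare}
0\le\Lambda_i^\ep\le\Lambda_i,\qquad\sigma_1|(\Lambda_1^\ep)'|\le\alpha,\qquad\sigma_1|F_1'|\le\alpha^2 .
\end{equation}

By density, \eqref{B} holds for $\zeta\in V$, and $\partial_tz_i\in L^2(0,T;V^*)$. Since also $z_i\in L^2(0,T;V)$ and $(\Lambda_i^\ep)''$ is bounded and continuous, the usual chain rule, proved by mollification in time, allows the test function $\zeta=(\Lambda_i^\ep)'(z_i)$. The convective term vanishes, because $z_i\nabla\zeta$ is the gradient of a $C^1$ function of $z_i$. Moreover, $\JJ_i\cdot\nabla\zeta=\nabla\mu_i\cdot\nabla z_i$. Hence, by \eqref{compare},
\[
\ddt\int_\Omega\Lambda_i^\ep(z_i)\dd x+(\nabla\mu_i,\nabla z_i)=-\big(S_i,(\Lambda_i^\ep)'(z_i)\big)\le C.
\]
By \eqref{mu} and Lemma \ref{lem:chain}(i),
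\[
(\nabla\mu_i,\nabla z_i)=\kappa_i\|\Delta z_i\|^2-(F_i'(z_i),\Delta z_i)-(g_i(z),\Delta z_i)\ge\frac{\kappa_i}2\|\Delta z_i\|^2-C .
\]
Integration in time yields
\begin{equation}\label{H2}
\frac{\kappa_i}2\int_0^T\|\Delta z_i\|^2\dd t\le\int_\Omega\Lambda_i(z_{0,i})\dd x+CT,
\end{equation}
which is the required $H^2$ bound. Next, \eqref{mu} and the last inequality in \eqref{compare} give
\[
|\RR|\le C(1+\|\Delta\phi\|+\|\uu\|^2).
\]
The remaining bounds follow from \eqref{EI} with $s=0$, \eqref{H2} and Gronwall's lemma.
\end{proof}

\subsection{Passage to the limit as $\ep\to0$}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\ff^\ep$ be given by \eqref{force} with $z=z^\ep$. By \eqref{mu},
\[
\sum_i\mu_i^\ep\nabla z_i^\ep=\ff^\ep+\sum_iF_i'(z_i^\ep)\nabla z_i^\ep+\nabla G(z^\ep).
\]
By Lemma \ref{lem:chain}(ii), the last two terms vanish when tested with $\bth\in\Cs$. So \eqref{A} holds with the force $\ff^\ep$. By Lemma \ref{lem:ent}, $\ff^\ep$ is bounded in $L^2(0,T;L^1(\Omega)^d)$, and Lemma \ref{lem:comp} applies. Along a further subsequence, for every $T$,
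\[
z_i^\ep\wto z_i\ \text{ in }L^2(0,T;W),\qquad\hJ_i^\ep\wto\hJ_i\ \text{ in }L^2(Q_T)^d .
\]
Since $\|\nabla v\|^2\le\|v\|\,\|\Delta v\|$ on $W$, we get $z_i^\ep\to z_i$ in $L^2(0,T;V)$. We may assume that $z_i^\ep(t)\to z_i(t)$ in $V$ for a.e.\ $t$. It follows that $\ff^\ep$ converges weakly in $L^1(Q_T)^d$ to the force \eqref{force}. This proves \eqref{class} and part (a) of Definition \ref{def2}. As $\sqrt{m_i(z_i^\ep)+\ep}$ converges boundedly, $\JJ_i=\sqrt{m_i(z_i)}\,\hJ_i$.

\emph{The fluxes.} Let $\bet$ be as in \eqref{flux}. We integrate by parts with the \emph{degenerate} mobility $m_i$. By \eqref{mu} and Lemma \ref{lem:chain}(iii),
\begin{align*}
(\JJ_i^\ep-\ep\nabla\mu_i^\ep,\bet)_{Q_T}&=(m_i(z_i^\ep)\nabla\mu_i^\ep,\bet)_{Q_T}=-\big(\mu_i^\ep,\dv(m_i(z_i^\ep)\bet)\big)_{Q_T}\\
&=\kappa_i\big(\Delta z_i^\ep,\dv(m_i(z_i^\ep)\bet)\big)_{Q_T}+\big((m_iF_i'')(z_i^\ep)\nabla z_i^\ep+m_i(z_i^\ep)\nabla g_i(z^\ep),\bet\big)_{Q_T}.
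\end{align*}
On the left, $|\ep\nabla\mu_i^\ep|\le\sqrt\ep\,|\hJ_i^\ep|$, so $\ep\nabla\mu_i^\ep\to0$ in $L^2(Q_T)^d$. On the right, $m_i$, $m_i'$, $m_iF_i''$ and the second derivatives of $G$ are continuous up to the endpoints. Their values at $z^\ep$ therefore converge boundedly. Since $\nabla z^\ep\to\nabla z$ in $L^2(Q_T)$ and $\bet$ is bounded, the functions
\[
\dv(m_i(z_i^\ep)\bet)=m_i'(z_i^\ep)\nabla z_i^\ep\cdot\bet+m_i(z_i^\ep)\dv\bet,\qquad(m_iF_i'')(z_i^\ep)\nabla z_i^\ep,\qquad m_i(z_i^\ep)\nabla g_i(z^\ep)
\]
converge strongly in $L^2(Q_T)$ to the corresponding expressions in $z$. As $\Delta z_i^\ep\wto\Delta z_i$, we obtain \eqref{flux}.

\emph{The energy inequality.} If $\sigma_1=0$ or $\ol{\phi_0}=c$, then $S_1(z^\ep)=0$ by \eqref{mass}. Thus \eqref{EI} is exactly \eqref{EI2} for $(\uu^\ep,z^\ep,\hJ^\ep)$. There are countably many values of $\ep$, so one null set of times $s$ serves for all of them. The right-hand side converges for a.e.\ $s$, by the strong convergence of $\uu^\ep(s)$ and $z^\ep(s)$. It does not depend on $\ep$ for $s=0$. The left-hand side is lower semicontinuous for every $t\ge s$, as in Section \ref{sec:nd}. This proves \eqref{EI2}. The bounds on $[0,\infty)$ follow by taking $s=0$.
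\end{proof}

\appendix
\section{Auxiliary Results on the Singular Potentials}

The following facts are classical (cf.\ \cite{Br,AW}), and we include their proofs. We drop the index $i$. Let $P_k$ be the projections of $\R$ onto increasing compact intervals that contain $q$ and exhaust $I$. Put
\[
p_k(s)=F'(P_ks)+s-P_ks,\qquad s\in\R .
\]
Each $p_k$ is Lipschitz and piecewise $C^1$, with $p_k(q)=0$, $p_k'\ge\min\{\theta_0,1\}$ and $|p_k(s)|\ge|F'(P_ks)|$. On $I$ we have $|p_k|\le|F'|+2$ and $p_k'\le F''+1$. On each compact subset of $I$, $p_k=F'$ for large $k$.

\begin{lemma}\label{lem:ell}
Let $h\in H$, and let $v$ minimize $\Phi-(h,\cdot)$ on $\KK$. Then $v\in W$, $v\in I$ a.e., and
\[
-\kappa\Delta v+F'(v)=h,\qquad\|v\|_{H^2(\Omega)}+\|F'(v)\|\le C(1+\|h\|).
\]
\end{lemma}

\begin{proof}
Minimizing a coercive convex functional on $V$ gives a weak solution $v_k$ of the Neumann problem $-\kappa\Delta v_k+p_k(v_k)=h$. Testing with $p_k(v_k)$ gives $\|p_k(v_k)\|\le\|h\|$. Hence $\|v_k-q\|+\|\Delta v_k\|\le C\|h\|$, and $\|v_k\|_{H^2(\Omega)}\le C(1+\|h\|)$. Along a subsequence, $v_k\to y$ weakly in $W$ and a.e.

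At a.e.\ point where $y\notin I$, $P_kv_k$ tends to an endpoint of $I$, so $|p_k(v_k)|\to\infty$. By Fatou's lemma, these points form a null set. Thus $y\in I$ a.e., and $p_k(v_k)\to F'(y)$ a.e.\ and weakly in $H$. So $y$ satisfies the stated equation and estimate. Testing this equation with $v-y$ and using $F''\ge\theta_0$, we find
\[
\Phi(v)-(h,v)\ge\Phi(y)-(h,y)+\frac{\theta_0}2\|v-y\|^2 .
\]
Since $v$ is a minimizer, $v=y$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $v\in W$, with $v\in I$ a.e.\ and $F'(v)\in H$. Then:
\begin{itemize}
\item[\rm(i)] $(F'(v),\Delta v)\le0$.
\item[\rm(ii)] $(F'(v)\nabla v,\bth)=0$ for all $\bth\in\Cs$.
\item[\rm(iii)] If $m\in C^1(\ol I)$ and $mF''$ is bounded, then
\[
-\big(F'(v),\dv(m(v)\bet)\big)=\big((mF'')(v)\nabla v,\bet\big)
\]
for all $\bet\in V^d\cap L^\infty(\Omega)^d$ with $\bet\cdot\nn=0$ on $\partial\Omega$.
\end{itemize}
\end{lemma}

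\begin{proof}
With $p_k,p_k'$ in place of $F',F''$, the three statements follow from the chain rule in $V$ and an integration by parts. By dominated convergence, $p_k(v)\to F'(v)$ in $H$. In (iii), $m(v)p_k'(v)$ converges boundedly to $(mF'')(v)$. It remains to let $k\to\infty$.
\end{proof}

\end{document}
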